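\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}
\newcommand{\md}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\im}{\,\mathrm{Im}}
\newcommand{\kk}[2]{\vec k_{#1}\!\cdot\!\vec k_{#2}}

\title{Cuscuton Inflation after Horizon Crossing: the Complete Slow-Roll Bispectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We compute the bispectrum of single-field inflation in (generalized) cuscuton gravity to first order in slow roll, for all triangles. Earlier calculations expanded the non-local cuscuton constraint in $\alpha (aH)^2/k^2$, where $\alpha$ is the slow-roll parameter of the inflaton. Every mode eventually leaves the domain of this expansion, and we show that the later evolution contributes at leading order. It generates a new shape, proportional to the slow-roll parameter $\sigma$ of the cuscuton. It also generates a crossover at $k_L/k_S\sim\sqrt{3\alpha}$, below which the single-field consistency relation is restored. We find both in closed form. For viable power-law models they exceed the previously known bispectrum. We also obtain the power spectrum at next-to-leading order, where a term $\sigma\ln\alpha$ raises the tensor-to-scalar ratio of such a model by about $25\%$. The same effects occur in generalized cuscuton models, whose bispectrum we derive for generic couplings inside and outside the GLPV class.}

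\notoc
\begin{document}
\maketitle
\flushbottom

\section{Introduction}

General relativity (GR) can be modified without adding propagating fields if one singles out a time slicing \cite{Lin,Gao,VCDM}. The oldest theory of this kind is the cuscuton \cite{Afshordi}. Its field equation fixes the mean curvature of the preferred slices, and only the two tensor modes propagate \cite{Gomes}. Solving this constraint makes the dynamics of matter perturbations non-local in space \cite{Boruah}.

During inflation the cuscuton splits the first slow-roll parameter into an inflaton part and a cuscuton part, $\epsilon=\alpha+\sigma$. The tensor-to-scalar ratio follows $\alpha$ while the tilt follows $\epsilon$, so models excluded in GR can become viable \cite{Ito,Channuie}. Power-law inflation, for example, needs $\sigma\gg\alpha$.

The bispectrum was first computed by Bartolo, Ganz and Matarrese \cite{BGM}, for the cuscuton and for special cases of its generalization \cite{Gao}. They expanded the constraint in $\alpha(aH)^2/k^2$. For the cuscuton on power-law backgrounds they obtained the GR result with $\alpha$ in place of $\epsilon$, and they noted that higher orders of the expansion diverge at late times. Ganz, Martens, Mukohyama and Namba \cite{GMMN} applied the same expansion to the closely related VCDM theory. They recovered the standard results at leading order in slow roll and reported a violation of the consistency relation away from slow roll. They also observed, in a bouncing model, that modes evolve again at $k^2\sim\alpha(aH)^2$, and expected this to have little effect on the bispectrum. Cubic interactions have since been studied for the cuscuton bounce \cite{Dehghani} and for Genesis \cite{Genesis}. A superhorizon change of the linear amplitude during inflation was recently derived in a different minimally modified theory \cite{Sangtawee}.

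The known inflationary result leaves a puzzle. For a power law its squeezed limit is $f_{\rm NL}=5\alpha/6$, whereas the consistency relation \cite{Maldacena,CZ} requires $5\epsilon/6$.

In this work we keep the non-local kernel unexpanded, and we find that the epoch $k^2\sim\alpha(aH)^2$ contributes at the same order as horizon crossing. The spatial gradients at that epoch are small, but so is the energy density perturbation of the inflaton with which they compete. Our main result is the complete first-order bispectrum \eqref{eq:main}, which contains two new terms and resolves the puzzle. It is derived in section \ref{sec:cus}, together with the power spectrum at next-to-leading order. In section \ref{sec:gen} we extend both results to the generalized cuscuton. This includes the generic case outside the Gleyzes-Langlois-Piazza-Vernizzi (GLPV) class \cite{GLPV}, which was left open in \cite{BGM}. We conclude in section \ref{sec:con}. Appendix \ref{app:long} rederives the new shape by an independent method.

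We use the signature $(-,+,+,+)$ and set the reduced Planck mass to one. Correlators are computed at tree level in the Bunch-Davies state.

\section{Cuscuton inflation}
\label{sec:cus}

The cuscuton $\varphi$ and the inflaton $\chi$ have the action
\begin{align}
S=\int\md^4x\sqrt{-g}\Big[\frac12R+\mu^2\sqrt{-\partial_\mu\varphi\partial^\mu\varphi}-V(\varphi)-\frac12\partial_\mu\chi\partial^\mu\chi-U(\chi)\Big].
\label{eq:S}
\end{align}

\subsection{Background equations of motion}

We take $\dot\varphi>0$ and write $s=\mu^2\dot\varphi/2$ and $\bar\rho=\dot\chi^2/2+U$. A flat FLRW background obeys
\begin{align}
3H^2=V+\bar\rho,\qquad \dot H=-s-\tfrac12\dot\chi^2,\qquad V_\varphi=-3\mu^2H,\qquad \ddot\chi+3H\dot\chi+U_\chi=0 .
\label{eq:bg}
\end{align}
The slow-roll parameters are those of \cite{BGM},
\begin{align}
\alpha=\frac{\dot\chi^2}{2H^2},\qquad \sigma=\frac{s}{H^2},\qquad \epsilon=-\frac{\dot H}{H^2}=\alpha+\sigma,\qquad \beta=\frac{\dot\alpha}{H\alpha}.
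\end{align}
We assume that $\alpha$, $\sigma$, $\beta$ and $\dot\sigma/(H\sigma)$ are at most of order $\lambda\ll1$, and that each further time derivative costs a factor $\lambda H$. The ratio $\alpha/\sigma$ may be small. Error estimates are understood up to logarithms of $\alpha$ and of momentum ratios, whose product with $\lambda$ is assumed to be small.

\subsection{Linear perturbations}
\label{sec:lin}

In the unitary gauge used in \cite{BGM}, the metric perturbations stop being slow-roll suppressed at late times. We therefore use the spatially flat gauge,
\begin{align}
\md s^2=-N^2\md t^2+a^2(\md x^i+\partial_i\psi\,\md t)^2,\qquad \Phi\equiv\tfrac12\mu^2\delta\varphi .
\end{align}
This is only a change of coordinates. The action \eqref{eq:S} is covariant, and $\Phi$ will be fixed order by order by an elliptic equation, without initial data. Writing $S=\int\md^4x\,a^3\cL$, we have up to cubic order
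\begin{align}
\cL={}&\frac{1}{2N}\big(-6H^2+4H\partial^2\psi+X\big)-N\Big[\frac{(\partial\delta\chi)^2}{2a^2}+U(\chi+\delta\chi)+V(\varphi+\delta\varphi)\Big]\nonumber\\
&+2\big(s+\dot\Phi-\partial\psi\cdot\partial\Phi\big)-\frac{N^2(\partial\Phi)^2}{a^2(s+\dot\Phi)},\\
X\equiv{}&(\partial_i\partial_j\psi)^2-(\partial^2\psi)^2+(\dot\chi+\delta\dot\chi-\partial\psi\cdot\partial\delta\chi)^2 .
\end{align}
Equation \eqref{eq:bg} gives $\md V/\md\Phi=-6H$ and $\md^2V/\md\Phi^2=-6\dot H/s=6(1+\alpha/\sigma)$. Hence
\begin{align}
V(\varphi+\delta\varphi)=3(H-\Phi)^2-\bar\rho+W_2+W_3,\qquad W_2=\frac{3\alpha}{\sigma}\Phi^2,\qquad W_3=\frac{\Phi^3}{s}\frac{\md}{\md t}\frac{\alpha}{\sigma}.
\end{align}
Integration by parts turns $2(\dot\Phi-\partial\psi\cdot\partial\Phi)$ into $-6H\Phi+2\Phi\partial^2\psi$. The gravitational terms then form a square in $w\equiv H-\Phi-H/N$:
\begin{align}
\cL={}&-3Nw^2-2w\partial^2\psi+\frac{X}{2N}-\frac{N^2(\partial\Phi)^2}{a^2(s+\dot\Phi)}\nonumber\\
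&-N\Big[\frac{(\partial\delta\chi)^2}{2a^2}+U(\chi+\delta\chi)-\bar\rho+W_2+W_3\Big].
\label{eq:L}
\end{align}
No slow-roll approximation has been made so far.

We define new variables by the exact relations
\begin{align}
\delta\chi=-\frac{\dot\chi}{H}\zeta,\qquad \Phi=-\sigma H\xi,\qquad w=H(\nu-\alpha\zeta),
\end{align}
so that
\begin{align}
\frac1N=1-n,\qquad n=\nu-\alpha\zeta-\sigma\xi .
\label{eq:n}
\end{align}
At linear order $\zeta$ and $\xi$ are the curvature perturbations on slices of constant $\chi$ and constant $\varphi$. They are called $\tilde\xi$ and $\xi$ in \cite{BGM}. We also set
\begin{align}
\theta=\xi-\zeta,\qquad D=\dot\zeta-\sigma H\theta .
\end{align}
By the background equations, and up to a total derivative in the action,
\begin{align}
\tfrac12(\delta\dot\chi-n\dot\chi)^2-nU_\chi\delta\chi-\tfrac12U_{\chi\chi}\delta\chi^2=\alpha(D+H\nu)^2-3\alpha H^2(2n\zeta+\epsilon\zeta^2).
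\end{align}
The quadratic part of \eqref{eq:L} is therefore
\begin{align}
\cL_2=\alpha(D+H\nu)^2-3H^2\nu^2-2H\nu\partial^2\psi-\alpha\frac{(\partial\zeta)^2}{a^2}-\sigma\frac{(\partial\xi)^2}{a^2}-3\alpha\sigma H^2\theta^2 .
\label{eq:L2}
\end{align}
The constraints give $\nu=0$ and $\partial^2\psi=\alpha D$, and \eqref{eq:L2} then agrees with the unitary-gauge action of \cite{BGM}. Varying $\xi$ we find, up to relative corrections $\cO(\sigma)$ in the coefficients,
\begin{align}
\xi=g\Big(\zeta-\frac{\dot\zeta}{3H}\Big),\qquad g=\frac{y_c^2}{y^2+y_c^2},\qquad y=\frac{k}{aH},\qquad y_c^2=3\alpha .
\label{eq:xi}
\end{align}
The expansion of \cite{BGM,GMMN} treats $g$ as $\cO(\alpha)$, but $g$ grows to one at late times. We will use only the bounds
\begin{align}
g\le1,\qquad yg\le y_c,\qquad y^2g\le y_c^2,
\label{eq:bounds}
\end{align}
and the relation $\dot g\simeq2Hg(1-g)$.

Once $y\ll y_c$ the two slicings coincide, and the non-linear curvature perturbation $\cR$ on slices of constant $\chi$ is conserved (see appendix \ref{app:long}). We evaluate all correlators at such a time. Expanding the number of e-folds, $\int\md\chi\,H/\dot\chi$, then gives the usual relation \cite{Maldacena}
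\begin{align}
\cR=\zeta+\tfrac14\beta\zeta^2 .
\label{eq:R}
\end{align}

At first order in a perturbation of the Lagrangian we may use de Sitter modes. With $\eta=1/(aH)$ and $y=k\eta$, this means the substitutions
\begin{align}
\zeta\to(1+iy)e^{-iy},\qquad \dot\zeta\to-Hy^2e^{-iy},\qquad \xi\to g\,(1+iy+\tfrac13y^2)e^{-iy}.
\label{eq:modes}
\end{align}
In the in-in formalism a quadratic term $\delta\cL_2$ changes the power spectrum by
\begin{align}
\frac{\delta P}{P}=-\frac{1}{\alpha H^2}\im\int_0^\infty\frac{\md y}{y^4}\,\delta\cL_2 ,
\label{eq:inin2}
\end{align}
with the contour tilted into the lower half plane at infinity.

Eliminating $\xi$ from \eqref{eq:L2} leaves the standard Lagrangian $\alpha[\dot\zeta^2-(\partial\zeta)^2/a^2]$ plus
\begin{align}
\delta\cL_2=\alpha\sigma\Big[\frac13\dot\zeta^2-3H^2(1-g)\Big(\zeta-\frac{\dot\zeta}{3H}\Big)^2\Big]+\cO(\alpha\sigma^2).
\label{eq:dL2}
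\end{align}
Therefore
\begin{align}
\frac{\delta P}{P}=\sigma\im\int_0^\infty\md y\Big[(1-g)u-\frac g3e^{-2iy}\Big],\qquad u=\frac{3+6iy-y^2+2iy^3}{y^4}e^{-2iy}.
\end{align}
The second term in the integral is $\cO(y_c^2\ln y_c)$. Since $\im\,u=-4/y+\cO(y)$, the factor $1-g$ is equivalent to a lower limit $y_c$, to the same accuracy. We now use
\begin{align}
u=-\frac{\md}{\md y}\Big[\frac{1+2iy+3y^2}{y^3}e^{-2iy}\Big]-\frac{4i}{y}e^{-2iy}
\end{align}
and obtain $\delta P/P=\sigma[4\gamma_E+4\ln(2y_c)-26/3]$. Adding the standard correction \cite{SL}, with $C=\gamma_E+\ln2-2$, we find
\begin{align}
P_\cR=\frac{H^2}{8\pi^2\alpha}\Big[1-2\epsilon-C(2\epsilon+\beta)+\sigma\Big(2\ln y_c^2+4C-\frac23\Big)+\cO(\lambda^2)\Big]_{k=aH}.
\label{eq:P}
\end{align}
This determines the logarithmic correction whose order of magnitude was estimated in \cite{BGM}. The tensor spectrum has its GR form, $P_\gamma=(2H^2/\pi^2)[1-2(C+1)\epsilon]$, so
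\begin{align}
r=16\alpha\Big[1+C\beta-\sigma\Big(2\ln3\alpha+4C-\frac23\Big)\Big].
\label{eq:r}
\end{align}
As an example we take a power law with $n_s=0.965$ and $\alpha=10^{-3}$, so that $\sigma=0.0165$. The bracket in \eqref{eq:r} is then $1.25$.

\subsection{Bispectrum}

We follow the conventions of \cite{Chen},
\begin{align}
\langle\cR^3\rangle=(2\pi)^7\delta^{(3)}(\vec k_1+\vec k_2+\vec k_3)\frac{P_\cR^2\,\cA}{(k_1k_2k_3)^3},\qquad f_{\rm NL}=\frac{10}{3}\frac{\cA}{\sum_ik_i^3}.
\end{align}
We write $K=\sum_ik_i$ and $k_T^2=\sum_ik_i^2$. In a sum over $i$, the labels $j,l$ denote the other two momenta. A cubic Lagrangian contributes
\begin{align}
\cA=-\frac{1}{8\alpha H^2}\im\int_0^\infty\frac{\md\eta}{\eta^4}\sum_{\rm perm.}\cL_3 ,
\label{eq:inin3}
\end{align}
where the sum runs over the six assignments of the modes \eqref{eq:modes} to the legs.

The auxiliary fields are needed only to first order, because their second-order parts multiply the linear constraints. The cubic part of \eqref{eq:L} is
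\begin{align}
\cL_3={}&-\frac n2\Big[\delta\dot\chi^2+\frac{(\partial\delta\chi)^2}{a^2}\Big]-\delta\dot\chi\,\partial\psi\cdot\partial\delta\chi+\frac{\dot\Phi(\partial\Phi)^2}{a^2s^2}\nonumber\\
&+n\dot\chi\,\partial\psi\cdot\partial\delta\chi-3nw^2-\frac n2\big[(\partial_i\partial_j\psi)^2-(\partial^2\psi)^2\big]-\frac{2n(\partial\Phi)^2}{a^2s}\nonumber\\
&+\frac12n^3\dot\chi^2-n^2U_\chi\delta\chi-\frac n2U_{\chi\chi}\delta\chi^2-\frac16U_{\chi\chi\chi}\delta\chi^3-nW_2-W_3 .
\label{eq:L3full}
\end{align}

\subsubsection{Slow-roll approximation}

In units of $H$, and relative to $\zeta$, we have at all times
\begin{align}
n=\cO(\lambda),\qquad w,\ \partial_i\partial_j\psi=\cO(\alpha),\qquad \delta\chi,\ \partial\xi/a=\cO(\sqrt\alpha).
\end{align}
The estimate for $\partial\xi$ follows from \eqref{eq:bounds}. Moreover $U_\chi=\cO(\sqrt\alpha)$, $U_{\chi\chi}=\cO(\lambda)$, $\dot\chi U_{\chi\chi\chi}=\cO(\lambda^2)$, $W_2=\cO(\alpha\sigma)$ and $W_3=\cO(\alpha\sigma\lambda)$. Every term in the last two lines of \eqref{eq:L3full} is thus $\cO(\alpha\lambda^2)$. This remains true for squeezed triangles: the factor $1/k_i$ from a soft $\partial\psi$ cancels in the sum over the other two legs, since $\vec k_j\simeq-\vec k_l$.

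The integral \eqref{eq:inin3} is damped for $K\eta\gg1$. For $K\eta\ll1$ the imaginary part of any product of modes is $\cO(K^3\eta^3)$. A vertex of order $\alpha\lambda^2$ therefore adds $\cO(\lambda^2)$ to $f_{\rm NL}$ per e-fold, and only logarithmically many e-folds pass before $\cR$ freezes. The same holds for slow-roll corrections to the modes and couplings in the first line of \eqref{eq:L3full}. We are left with
\begin{align}
\cL_3\simeq{}&\alpha^2\Big[\zeta\dot\zeta^2+\zeta\frac{(\partial\zeta)^2}{a^2}-2\dot\zeta\,\partial\zeta\cdot\partial\partial^{-2}\dot\zeta\Big]
-\sigma\frac{\dot\xi}{H}\frac{(\partial\xi)^2}{a^2}+\alpha\sigma\,\xi\Big[\dot\zeta^2+\frac{(\partial\zeta)^2}{a^2}\Big].
\label{eq:L3}
\end{align}
The first bracket is the interaction found in \cite{BGM}. Together with \eqref{eq:R} it gives Maldacena's result \cite{Maldacena,Chen},
\begin{align}
\cA_{\rm GR}=\frac{\beta-\alpha}{8}\sum_ik_i^3+\frac\alpha8\sum_{i\ne j}k_ik_j^2+\frac\alpha K\sum_{i<j}k_i^2k_j^2 .
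\end{align}
The other two vertices are of higher order while $g=\cO(\alpha)$. We now show that each contributes $\cO(\sigma)$ to $f_{\rm NL}$.

\subsubsection{The new shape}

For the cuscuton self-interaction in \eqref{eq:L3}, equation \eqref{eq:inin3} reads
\begin{align}
\cA_1=-\frac{\sigma}{4\alpha}\int_0^\infty\frac{\md\eta}{\eta^2}\sum_i\kk jl\,\im\Big[\frac{\dot\xi_i}{H}\xi_j\xi_l\Big].
\end{align}
The modes behave as $\xi=g(1+\frac56y^2-\frac{2i}{3}y^3+\dots)$, so
\begin{align}
\im\Big[\frac{\dot\xi_i}{H}\xi_j\xi_l\Big]=-\frac23\eta^3g_1g_2g_3\Big[2(1-g_i)\sum_mk_m^3-3k_i^3+\cO(K^5\eta^2)\Big].
\end{align}
In any triangle two sides are at least $K/4$. Hence $g_1g_2g_3\le[1+K^2\eta^2/(16y_c^2)]^{-2}$. It follows that the remainder, and the whole region $K\eta>1$, contribute only $\cO(\sigma y_c^2\ln y_c)K^3$.

In the leading term we substitute $M=y_c^2/\eta^2$ and define $\Pi=\prod_i(M+k_i^2)$. This gives
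\begin{align}
\cA_1=\frac{\sigma y_c^2}{12\alpha}\int_0^\infty\frac{M\,\md M}{\Pi}\sum_i\kk jl\Big[\frac{2k_i^2}{M+k_i^2}\sum_mk_m^3-3k_i^3\Big].
\label{eq:A1}
\end{align}
The prefactor equals $\sigma/4$, so the small parameter $y_c$ has cancelled. To evaluate the integral we introduce
\begin{align}
I\equiv\int_0^\infty\frac{M\,\md M}{\Pi}=\sum_i\frac{k_i^2\ln k_i^2}{(k_i^2-k_j^2)(k_i^2-k_l^2)},
\label{eq:I}
\end{align}
which is smooth at coinciding momenta. Integrating the derivatives of $M^2/\Pi$ and $M^3/\Pi$ over $M$ yields
\begin{align}
\int_0^\infty\frac{M\,\md M}{\Pi}\sum_i\frac{k_i^2}{M+k_i^2}=I,\qquad \int_0^\infty\frac{M\,\md M}{\Pi}\sum_i\frac{k_i^4}{M+k_i^2}=k_T^2I-1 .
\end{align}
With $\kk jl=k_i^2-k_T^2/2$ we arrive at $\cA_1=\sigma\cS$, where
\begin{align}
\cS=\frac18\sum_ik_i^3\Big[(5k_T^2-6k_i^2)\,I-4\Big].
\label{eq:shape}
\end{align}
The shape contains logarithms of momentum ratios, unlike $\cA_{\rm GR}$. It is positive for equilateral triangles and negative for $k_1=2k_2=2k_3$. In the squeezed limit $k_L\ll k_S$ it vanishes as $k_L^2k_S\ln(k_S/k_L)$.

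\subsubsection{Squeezed limit}

The last vertex in \eqref{eq:L3} gives
\begin{align}
\cA_2&=-\frac\sigma4\sum_i\int_0^\infty\md\eta\,g_iJ_i,\\
J_i&=\frac{1}{\eta^2}\im\Big\{\big(1+iy_i+\tfrac13y_i^2\big)\big[k_j^2k_l^2\eta^2-\kk jl\,(1+iy_j)(1+iy_l)\big]e^{-iK\eta}\Big\}.
\end{align}
We expand $J_i$ at fixed $\bar k_i=(k_j+k_l)/2$. There is no term linear in $k_i$ or in $k_j-k_l$, and $|k_j-k_l|\le k_i$. Also $J_i=\cO(\eta)$ at small $\eta$. Replacing $J_i$ by its value at $k_i=0$ thus makes an error $\cO(k_i^2K^3\eta)$. After multiplication by $g_i$ this error integrates to $\cO(y_c^2\ln y_c)K^3$, for every triangle.

The replacement amounts to treating $\xi$ as a homogeneous, time-dependent background, in the spirit of \cite{Ganc}. With $y=\bar k_i\eta$,
\begin{align}
J_i\big|_{k_i=0}=\frac{\bar k_i^4}{y^2}\im\big[(1+2iy)e^{-2iy}\big]=\bar k_i^4\frac{\md}{\md y}\frac{\sin2y}{y}.
\end{align}
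Therefore $\cA_2=\frac\sigma2\sum_i\bar k_i^3F(q_i)$, where $q_i=y_c\bar k_i/k_i$ and
\begin{align}
F(q)=-\int_0^\infty\md y\,\frac{q^2}{y^2+q^2}\frac{\md}{\md y}\frac{\sin2y}{2y}=1-q^2\int_0^\infty\frac{\sin2y\;\md y}{(y^2+q^2)^2}.
\end{align}
Let $E(x)=e^{-x}\,\mathrm{Ei}(x)$. We differentiate the standard integral $\int_0^\infty\md y\,\sin2y/(y^2+q^2)=[E(2q)-E(-2q)]/(2q)$ with respect to $q$ and obtain
\begin{align}
F(q)=1-\frac{(1+2q)E(2q)-(1-2q)E(-2q)}{4q}\simeq
\begin{cases}\frac43q^2\big(\frac43-\gamma_E-\ln2q\big), & q\ll1,\\[2pt] 1-\frac{1}{2q^2}, & q\gg1.\end{cases}
\label{eq:F}
\end{align}

Collecting the three contributions, the bispectrum of cuscuton inflation is
\begin{align}
\boxed{\;\cA=\cA_{\rm GR}+\sigma\,\cS+\frac\sigma2\sum_i\bar k_i^3\,F\Big(\sqrt{3\alpha}\,\frac{\bar k_i}{k_i}\Big)+\cO(\lambda^2)K^3\;}
\label{eq:main}
\end{align}
for all triangles. The equilateral, folded ($k_1=2k_2=2k_3$) and squeezed amplitudes are
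\begin{align}
f_{\rm NL}^{\rm equilateral}&=\frac{5}{12}\beta+\frac{55}{36}\alpha+\frac{5}{24}\sigma,\\
f_{\rm NL}^{\rm folded}&=\frac{5}{12}\beta+\frac{11}{12}\alpha+\Big(\frac{32}{9}\ln2-3\Big)\sigma,\\
f_{\rm NL}^{\rm squeezed}&=\frac{5}{12}\Big[\beta+2\alpha+2\sigma F\Big(\sqrt{3\alpha}\,\frac{k_S}{k_L}\Big)\Big].
\label{eq:sq}
\end{align}
In the example below \eqref{eq:r}, the new terms are about $2$, $10$ and up to $16$ times larger than the known ones. They reverse the sign of the folded amplitude.

Equation \eqref{eq:sq} has two plateaus. For $\sqrt{3\alpha}\ll k_L/k_S\ll1$ it equals $\frac5{12}(2\alpha+\beta)$, as implied by \cite{BGM} for $\beta=0$. Here the inflaton and cuscuton clocks still differ on the long scale when the short modes cross the horizon, so the long mode is more than a rescaling of the coordinates. For $k_L/k_S\ll\sqrt{3\alpha}$ the clocks have already synchronized, and
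\begin{align}
f_{\rm NL}^{\rm squeezed}\to\frac5{12}(2\epsilon+\beta)=\frac5{12}(1-n_s).
\end{align}
This is the consistency relation, which we have not used in the derivation. In the example the crossover lies at $k_S/k_L\approx20$.

\subsubsection{Scalar-tensor interactions}

In the flat gauge two gravitons couple to the scalars through
\begin{align}
\cL_{\gamma\gamma\zeta}=-\frac n8\Big[\dot\gamma_{ij}^2+\frac{(\partial_k\gamma_{ij})^2}{a^2}\Big]-\frac14\dot\gamma_{ij}\partial_k\gamma_{ij}\partial_k\psi .
\end{align}
The part $-\sigma\xi$ of $n$ leads to the same integral as $\cA_2$. A long scalar mode therefore modulates the tensor spectrum by $\delta\ln P_\gamma=[2\alpha+2\sigma F(q)]\cR_L$. For $q\gg1$ this becomes $-n_t\cR_L$, as the consistency relation requires.

\section{Generalized cuscuton}
\label{sec:gen}

We now turn to the family of models from \cite{Gao} studied in \cite{BGM}. It has three constant couplings $\rho_2$, $\rho_4$ and $b$, and is obtained by adding to \eqref{eq:S}
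\begin{align}
\Delta S=\frac12\int\md^4x\sqrt{-g}\Big[\Big(\rho_2+\frac{\rho_4}{N_c}\Big)\bar R-\frac{b}{b+N_c}A_{ij}A^{ij}\Big].
\label{eq:DS}
\end{align}
Here $\bar R$ and $A_{ij}$ are the intrinsic curvature and the traceless extrinsic curvature of the slices of constant $\varphi$. Each slice is labelled by the time $T$ at which the background has the same $\varphi$, and $N_c=(-\partial_\mu T\partial^\mu T)^{-1/2}$. The background is unchanged. The model lies inside the GLPV class if $b=0$.

In this section $\alpha$ and $\sigma>0$ are both of order $\lambda$. We take $\rho_4$ to be of order one, and $\rho_2$ and $b$ at most of order one.

\subsection{Linear perturbations and power spectrum}

Let $c=1+\rho_2$ and $\kappa=-\rho_4+\sigma+\rho_2(\sigma-\alpha)$. As shown in appendix \ref{app:gen}, the constraints now give
\begin{align}
\nu=-\frac{b\,(cy^2\xi+\alpha D/H)}{3+b\alpha},\qquad \partial^2\psi=\alpha D+H\big[\rho_2y^2\xi-(3-\alpha)\nu\big],
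\label{eq:gcon}
\end{align}
and the quadratic Lagrangian becomes
\begin{align}
\frac{\cL_2}{H^2}=\alpha\frac{D^2}{H^2}-y^2\big(\alpha\zeta^2+2\alpha\rho_2\xi\zeta+\kappa\xi^2\big)-3\alpha\sigma\theta^2-\frac{b\,(cy^2\xi+\alpha D/H)^2}{3+b\alpha}.
\label{eq:gL2}
\end{align}
To leading order in each coefficient, $\xi$ obeys
\begin{align}
\Big(3\alpha\sigma+\kappa y^2+\frac{bc^2}{3}y^4\Big)\xi=3\alpha\sigma\Big(\zeta-\frac{\dot\zeta}{3H}\Big)-\alpha y^2\Big(\rho_2\zeta+\frac{bc}{3}\frac{\dot\zeta}{H}\Big).
\end{align}
We require $\rho_4<0$ and $b\ge0$, so that the left-hand side has no zero at real $y$. Stability of the tensor modes, $c+\rho_4>0$ \cite{BGM}, then implies $c>0$. The solution splits into an infrared part and a horizon-crossing part, $\xi=\xi_I+\xi_H+\cO(\lambda g+\lambda^2)$, with
\begin{align}
\xi_I=g\Big(\zeta-\frac{\dot\zeta}{3H}\Big),\qquad y_c^2=\frac{3\alpha\sigma}{\kappa},\qquad \xi_H=-\alpha\,\frac{3\rho_2\zeta+bc\,\dot\zeta/H}{3\kappa+bc^2y^2}.
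\label{eq:gxi}
\end{align}
The function $g$ is that of \eqref{eq:xi}, with the new value of $y_c$.

Eliminating $\xi$ gives, up to $\cO(\lambda^3)$, the correction \eqref{eq:dL2} plus
\begin{align}
\cL_H=\alpha^2\,\frac{3\rho_2^2H^2y^2\zeta^2+2bc\rho_2Hy^2\zeta\dot\zeta-b\kappa\dot\zeta^2}{3\kappa+bc^2y^2}.
\label{eq:LH}
\end{align}
The power spectrum is therefore \eqref{eq:P} with $y_c^2=3\alpha\sigma/\kappa$ and with $\alpha\int_0^\infty\omega\,\md y$ added to the bracket. By \eqref{eq:inin2},
\begin{align}
\omega(y)=-\im\Big[\frac{3\rho_2^2(1+iy)^2/y^2-2bc\rho_2(1+iy)-b\kappa}{3\kappa+bc^2y^2}\,e^{-2iy}\Big].
\end{align}
For $b=0$ the integral is $3\rho_2^2/(2\kappa)$. This is the usual factor $c_s^{-3}$ for the sound speed $c_s^2=1-\alpha\rho_2^2/\kappa$.

\subsection{Bispectrum}

In appendix \ref{app:gen} we show that the cubic Lagrangian at order $\lambda^2$ is the first bracket of \eqref{eq:L3} plus
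\begin{align}
&-\kappa\frac{\dot\xi_I}{H}\frac{(\partial\xi_I)^2}{a^2}+\alpha\sigma\,\xi_I\Big[\dot\zeta^2+\frac{(\partial\zeta)^2}{a^2}\Big]-\frac{\dot\xi_I}{H}\big(\kappa\partial_\kappa+b\partial_b\big)\cL_H\nonumber\\
&-\alpha\nu\Big[\dot\zeta^2+\frac{(\partial\zeta)^2}{a^2}\Big]-2\alpha\dot\zeta\,\partial\zeta\cdot\partial\psi_H,\qquad \partial^2\psi_H\equiv H(\rho_2y^2\xi_H-3\nu).
\label{eq:gL3}
\end{align}
The third term matters only when $\xi_I$ is soft, and it is written in that limit.

The first term gives \eqref{eq:A1} with the prefactor $\kappa y_c^2/(12\alpha)$, which again equals $\sigma/4$. The shape $\sigma\cS$ is thus independent of all three couplings. The second term gives $\cA_2$ with the new $y_c$. In the third term $\dot\xi_I/H=2g(1-g)\cR_L$. By \eqref{eq:inin2} it modulates the short-scale power by $\alpha G(q)\cR_L$, where
\begin{align}
G(q)=-\int_0^\infty\md y\,\frac{2q^2y^2}{(y^2+q^2)^2}\big(\kappa\partial_\kappa+b\partial_b\big)\omega .
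\end{align}
This function is $\cO(q^2\ln q)$ for small $q$ and $\cO(q^{-2})$ for large $q$, so it affects only the crossover.

It remains to evaluate the second line of \eqref{eq:gL3}. Inserting \eqref{eq:modes} and \eqref{eq:gxi} into \eqref{eq:gcon} gives
\begin{align}
\nu&\to\alpha by^2\,\frac{\kappa+c\rho_2(1+iy)}{3\kappa+bc^2y^2}\,e^{-iy},\label{eq:nu}\\
\psi_H&\to\alpha H\eta^2\,\frac{3\rho_2(\rho_2+bc)(1+iy)+3b\kappa-bc\rho_2y^2}{3\kappa+bc^2y^2}\,e^{-iy}.\label{eq:psiH}
\end{align}
By \eqref{eq:inin3} the contribution to $\cA$ is $\alpha\cS_H$, with
\begin{align}
\cS_H=\frac14\sum_i\im\int_0^\infty\md\eta\,\frac{p_i(i\eta)\,e^{-iK\eta}}{3\kappa+bc^2k_i^2\eta^2}
\label{eq:SH}
\end{align}
and the cubic polynomials
\begin{align}
p_i(v)={}&-bk_i^2\big[\kappa+c\rho_2(1+k_iv)\big]\big[k_j^2k_l^2v^2+\kk jl\,(1+k_jv)(1+k_lv)\big]\nonumber\\
&+\big[3\rho_2(\rho_2+bc)(1+k_iv)+3b\kappa+bc\rho_2k_i^2v^2\big]\big[k_j^2\,\kk il\,(1+k_lv)+(j\leftrightarrow l)\big].
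\end{align}
The full bispectrum is
\begin{align}
\boxed{\;\cA=\cA_{\rm GR}+\alpha\,\cS_H+\sigma\,\cS+\frac14\sum_i\bar k_i^3\big[2\sigma F(q_i)+\alpha G(q_i)\big]+\cO(\lambda^2)K^3\;}
\label{eq:gmain}
\end{align}
where $q_i=\sqrt{3\alpha\sigma/\kappa}\;\bar k_i/k_i$. All three $p_i$ vanish when one momentum goes to zero, and so does $\cS_H$. The consistency relation therefore holds for $k_L/k_S\ll\sqrt{3\alpha\sigma/\kappa}$.

\subsubsection*{Inside GLPV}

For $b=0$ the integral \eqref{eq:SH} is elementary. With $\kappa\simeq-\rho_4$,
\begin{align}
\cS_H=\frac{\rho_2^2}{2\rho_4}\sum_i\frac{k_i^2}{K}\,\kk jl\,\Big(1+\frac{k_j+k_l}{K}+\frac{2k_jk_l}{K^2}\Big).
\end{align}
This reproduces the equilateral shape of \cite{BGM}. The terms with $\cS$, $F$ and $G$ are new and of the same order.

\subsubsection*{Outside GLPV}

For $b>0$ we rotate the contour to real $v=i\eta$. The pole at $v_i=\sqrt{3\kappa/b}/(ck_i)$ adds only a real term to the integral over $\eta$, so the imaginary part is a principal value. We expand in partial fractions and use $\mathrm{PV}\!\int_0^\infty\md v\,e^{-Kv}/(v-v_0)=-E(Kv_0)$. Writing $p_i(v)=\sum_mp_{i,m}v^m$, we find
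\begin{align}
\cS_H=\frac{1}{4bc^2}\sum_i\frac{1}{k_i^2}\Big[\frac{p_{i,3}}{K^2}+\frac{p_{i,2}}{K}-\frac{p_i(v_i)E(Kv_i)-p_i(-v_i)E(-Kv_i)}{2v_i}\Big].
\end{align}
This settles the case $b\ne0$, $\rho_4\ne0$ in the regular parameter range. The result is finite and needs no late-time cutoff.

As a check, we set $\kappa=0$ formally in \eqref{eq:nu} and \eqref{eq:psiH}. The three standard operators are then divided by $c$, and one new operator appears,
\begin{align}
\frac{6\alpha^2\rho_2(\rho_2+bc)}{bc^2}\,H\dot\zeta\,\partial\zeta\cdot\partial\partial^{-2}\zeta .
\end{align}
Both agree with the horizon-crossing action obtained for $\rho_4=0$ in \cite{BGM}. Our error estimates do not extend to this special case, where the late evolution involves further terms with four derivatives.

\section{Conclusions}
\label{sec:con}

In cuscuton inflation the curvature perturbation keeps evolving after horizon crossing, until $k\sim\sqrt{3\alpha}\,aH$. By following the modes through this stage we have obtained the complete first-order bispectrum \eqref{eq:main}. It adds to the known result the shape \eqref{eq:shape} and the crossover \eqref{eq:F}, which restores the consistency relation. For generalized cuscuton models with $\rho_4<0$ of order one and $b\ge0$, the bispectrum is \eqref{eq:gmain}. The new shape has the same amplitude throughout this family.

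The non-Gaussianity remains slow-roll suppressed and far below present sensitivities. The correction \eqref{eq:r} to the tensor-to-scalar ratio is enhanced by a logarithm and should be included when these models are compared with data.

We have not treated generalized models with $\rho_4=\cO(\lambda)$ and with $b$ or $\rho_2$ of order one. Nor have we treated backgrounds far from slow roll, such as those for which \cite{GMMN} reports a violation of the consistency relation. It would be useful to reexamine them with the unexpanded kernel, since $\sigma$ is not small there.

\appendix

\section{Non-linear evolution on superhorizon scales}
\label{app:long}

We rederive \eqref{eq:shape} and the $\sigma$ term in \eqref{eq:P} from the field equations. We use the unitary gauge and the gradient expansion \cite{SB}, and take $\alpha\to0$ at fixed $\sigma$ and fixed $k^2/M$, where $M=3\alpha a^2H^2$.

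In this gauge the cuscuton equation is $K^i{}_i=3H(t)$. The Hamiltonian constraint is
\begin{align}
\bar R-A_{ij}A^{ij}=2(\rho-\bar\rho),
\end{align}
with $\rho$ the energy density of the inflaton. A pair of spatial derivatives costs a factor $\alpha$. Gradients can thus be dropped from the evolution equations, and $A_{ij}=\cO(\alpha H)$. They must be kept in the constraint, whose right-hand side is also $\cO(\alpha)$. With zero shift the spatial metric is $a^2e^{2\xi}\delta_{ij}$, and the local number of e-folds $\mathcal N=\ln a+\xi$ obeys $\md\mathcal N=NH\md t$.

We define $\theta$ by requiring that $\chi$ takes the value which the background has at e-fold $\ln a+\theta$. Then $\cR=\xi-\theta$. Let the proper velocity of $\chi$ be $1+\delta$ times the background velocity at that e-fold, where the Hubble rate is $H(1-\sigma\theta)$. To first order in slow roll, these definitions and the Klein-Gordon equation give
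\begin{align}
\frac{\md\cR}{\md\mathcal N}=\sigma\theta-\delta,\qquad \frac{\md\delta}{\md\mathcal N}+3\delta=-3\sigma\theta .
\label{eq:sep}
\end{align}
Since $\rho-\bar\rho=-6\alpha H^2\theta$, the constraint becomes
\begin{align}
M\theta=e^{-2\xi}\Big[\partial^2\xi+\frac12(\partial\xi)^2\Big].
\label{eq:ell}
\end{align}
For $M\gg k^2$ it forces $\rho=\bar\rho$. Each point then follows the background attractor and $\cR$ is conserved, as in \cite{LMS}.

We start at a time when $M\ll k^2\ll a^2H^2$. There $\xi=0$, $\theta=-\cR_0$ and $\delta=\sigma\cR_0$. Equation \eqref{eq:sep} implies $\md(\cR-\delta/3)=2\sigma\theta\,(\md\ln a+\md\xi)$. On the right-hand side we may set $\cR=\cR_0$, so that $\md\xi=\md\theta$. The final value is
\begin{align}
\cR=\Big(1-\frac\sigma3\Big)\cR_0-\sigma\cR_0^2+\sigma\int_{M_0}^\infty\frac{\md M}{M}\,\theta ,
\label{eq:map}
\end{align}
where $\theta$ solves \eqref{eq:ell} with $\xi=\cR_0+\theta$. This holds to all orders in $\cR_0$.

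At linear order $\xi=g\cR_0$ and $\theta=-(1-g)\cR_0$. The power spectrum is thus multiplied by $1-2\sigma/3+2\sigma\ln(3\alpha/y_0^2)$. Before the initial time the modes are Hankel functions of index $\frac32+\epsilon+\frac\beta2-2\sigma$ \cite{BGM}. The shift $-2\sigma$ of the index multiplies the spectrum by $1+4\sigma(C+\ln y_0)$. The product of the two factors is independent of $y_0$ and agrees with \eqref{eq:P}.

At second order \eqref{eq:ell} reads $(M-\partial^2)\theta^{(2)}=-2\xi\partial^2\xi+\frac12(\partial\xi)^2$. The kernel which multiplies $\cR_0(\vec k_1)\cR_0(\vec k_2)$ in $\theta^{(2)}$ is
\begin{align}
\frac{g_1g_2}{M+k_3^2}\Big(k_1^2+k_2^2-\frac12\kk12\Big)=\frac{M^2}{\Pi}\,\frac{5k_T^2-6k_3^2}{4}.
\end{align}
By \eqref{eq:map} and \eqref{eq:I}, the kernel in $\cR$ is $Z_3=\sigma[(5k_T^2-6k_3^2)I/4-1]$. Wick's theorem gives $\cA=\frac12\sum_ik_i^3Z_i=\sigma\cS$, in agreement with \eqref{eq:shape}.

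\section{Perturbations of the generalized cuscuton}
\label{app:gen}

In the flat gauge $T=t-\xi/H$ at linear order. To this order
\begin{align}
\bar R=-\frac{4\partial^2\xi}{a^2},\qquad A^i{}_j=-\Big[\partial_i\partial_j\Big(\psi-\frac{\xi}{a^2H}\Big)\Big]^{\rm TF},\qquad N_c=1+\frac{\dot\xi}{H}+\alpha\theta+\nu ,
\end{align}
where TF denotes the traceless part. We use $\sqrt{-g}\,\md^4x=N_c\sqrt h\,\md T\md^3x$ and $\int\md^3x\sqrt h\bar R=2a\int\md^3x\,(\partial\xi)^2$, and we integrate the term $\dot\xi\partial^2\xi$ by parts. The quadratic part of \eqref{eq:DS} is then
\begin{align}
\Delta\cL_2=(\rho_4-\rho_2\epsilon)\frac{(\partial\xi)^2}{a^2}-2\rho_2(\alpha\theta+\nu)\frac{\partial^2\xi}{a^2}-\frac{b}{3(1+b)}\Big(\partial^2\psi-\frac{\partial^2\xi}{a^2H}\Big)^2 .
\end{align}
Adding \eqref{eq:L2} and varying $\nu$ and $\psi$ gives \eqref{eq:gcon}. Substituting back gives \eqref{eq:gL2}.

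We now turn to cubic order. Since $y_c=\cO(\lambda)$, equations \eqref{eq:bounds} and \eqref{eq:gxi} show that $n$, $w$ and all spatial derivatives of $\xi$ and $\psi$ are $\cO(\lambda)$. We call these quantities small. In \eqref{eq:L3full} only the first two terms survive at order $\lambda^2$. With \eqref{eq:n} and \eqref{eq:gcon} they give the first bracket of \eqref{eq:L3}, and the second, fourth and fifth terms of \eqref{eq:gL3}.

In $\Delta S$ we work to second order in small quantities but keep $\xi$ and $\dot\xi$ to all orders. Let $\xi_c=\ln[a(t)/a(T)]$, which equals $\xi$ up to $\cO(\lambda\xi^2)$, and let $\ell=(1-\dot\xi/H)^{-1}$. At leading order $\md t=\ell\,\md T$, $N_c=\ell$, and the gradient of $\xi$ at fixed $T$ is $\ell\,\partial\xi$. The metric on a slice is $a^2(T)e^{2\xi_c}\delta_{ij}$, up to products of two small quantities. Those products enter $\bar R$ as total derivatives and contribute only at the next order. Hence
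\begin{align}
\mathcal E\equiv\int\md^3x\sqrt h\bar R\simeq2\int\md^3x\,a(t)\,\ell^2(\partial\xi)^2 .
\end{align}
For the $\rho_2$ term we need the lapse to one more order,
\begin{align}
N_c=\Big(1+\frac{\partial_T\xi_c}{H(T)}\Big)\big(1+\alpha\theta+\nu+\cO(\lambda^2)\big).
\end{align}
The variation of $\mathcal E$ with respect to $\ln a(T)+\xi_c$ is $\sqrt h\bar R$. The first factor alone therefore gives $\int\md T\,\partial_T\mathcal E/H=-\int\md T\,\epsilon\,\mathcal E$, which is $\cO(\lambda^3)$. We are left with
\begin{align}
\Delta\cL=\rho_4\ell\frac{(\partial\xi)^2}{a^2}-2\rho_2\ell\,(\alpha\theta+\nu)\frac{\partial^2\xi}{a^2}-\frac{b}{2(b+\ell)}\Big(\Big[\partial_i\partial_j\psi-\ell\,\frac{\partial_i\partial_j\xi}{a^2H}\Big]^{\rm TF}\Big)^2+\cO(\lambda^3).
\label{eq:DL}
\end{align}

The cubic terms of order $\lambda^2$ come from $\ell\simeq1+\dot\xi_I/H$. We sort them by the number of legs that carry $\xi_I$.
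\begin{itemize}
\item With three such legs only $\rho_4\dot\xi_I(\partial\xi_I)^2/(a^2H)$ survives, because $\partial_i\partial_j\xi_I=\cO(\lambda^2)$. This is the first term of \eqref{eq:gL3}.
\item With two such legs, $i$ and $j$, we use $y_l\le y_i+y_j$ and \eqref{eq:bounds}. The product of $g_ig_j$ with any two spatial derivatives is then $\cO(\lambda^2)$. The third leg or the coupling supplies another $\lambda$, so these terms are negligible.
\item With one such leg, $i$, the vertex is proportional to $g_i$. As for $\cA_2$, we may neglect $k_i$ everywhere except in $g_i$, so that $\ell$ is homogeneous. Rescaling the auxiliary field, $\xi_H\to\xi_H/\ell$, shows that $\ell$ enters \eqref{eq:DL} only through $\rho_4\to\rho_4/\ell$ and $b\to b/\ell$. Applied to \eqref{eq:LH}, this gives the third term of \eqref{eq:gL3}.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Lin} C.~Lin and S.~Mukohyama, JCAP 10 (2017) 033 [arXiv:1708.03757].
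\bibitem{Gao} X.~Gao and Z.-B.~Yao, Phys. Rev. D 101 (2020) 064018 [arXiv:1910.13995].
\bibitem{VCDM} A.~De Felice, A.~Doll and S.~Mukohyama, JCAP 09 (2020) 034 [arXiv:2004.12549].
\bibitem{Afshordi} N.~Afshordi, D.~J.~H.~Chung and G.~Geshnizjani, Phys. Rev. D 75 (2007) 083513 [hep-th/0609150].
\bibitem{Gomes} H.~Gomes and D.~C.~Guariento, Phys. Rev. D 95 (2017) 104049 [arXiv:1703.08226].
\bibitem{Boruah} S.~S.~Boruah, H.~J.~Kim and G.~Geshnizjani, \emph{Theory of cosmological perturbations with cuscuton}, arXiv:1704.01131.
\bibitem{Ito} A.~Ito, A.~Iyonaga, S.~Kim and J.~Soda, Phys. Rev. D 99 (2019) 083502 [arXiv:1902.08663].
\bibitem{Channuie} P.~Channuie, K.~Karwan and J.~Sangtawee, \emph{Observational constraints and preheating in cuscuton inflation}, arXiv:2301.07019.
\bibitem{BGM} N.~Bartolo, A.~Ganz and S.~Matarrese, \emph{Cuscuton inflation}, JCAP 05 (2022) 008 [arXiv:2111.06794].
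\bibitem{GMMN} A.~Ganz, P.~Martens, S.~Mukohyama and R.~Namba, \emph{Bispectrum from inflation/bouncing Universe in VCDM}, arXiv:2407.02882.
\bibitem{Dehghani} A.~Dehghani, G.~Geshnizjani and J.~Quintin, JCAP 05 (2025) 026 [arXiv:2503.01992].
\bibitem{Genesis} A.~Ganz, P.~Martens, S.~Mukohyama and P.~Petrov, \emph{Genesis in minimally modified gravity}, arXiv:2610.37063.
\bibitem{Sangtawee} J.~Sangtawee, A.~De Felice and K.~Karwan, \emph{Minimally modified gravity with Laplacian auxiliary constraints and an inflationary realization}, arXiv:2607.26031.
\bibitem{Maldacena} J.~Maldacena, JHEP 05 (2003) 013 [astro-ph/0210603].
\bibitem{CZ} P.~Creminelli and M.~Zaldarriaga, JCAP 10 (2004) 006 [astro-ph/0407059].
\bibitem{GLPV} J.~Gleyzes, D.~Langlois, F.~Piazza and F.~Vernizzi, Phys. Rev. Lett. 114 (2015) 211101 [arXiv:1404.6495].
\bibitem{SL} E.~D.~Stewart and D.~H.~Lyth, Phys. Lett. B 302 (1993) 171 [gr-qc/9302019].
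\bibitem{Chen} X.~Chen, M.-x.~Huang, S.~Kachru and G.~Shiu, JCAP 01 (2007) 002 [hep-th/0605045].
\bibitem{Ganc} J.~Ganc and E.~Komatsu, \emph{A new method for calculating the primordial bispectrum in the squeezed limit}, arXiv:1006.5457.
\bibitem{SB} D.~S.~Salopek and J.~R.~Bond, Phys. Rev. D 42 (1990) 3936.
\bibitem{LMS} D.~H.~Lyth, K.~A.~Malik and M.~Sasaki, JCAP 05 (2005) 004 [astro-ph/0411220].
\end{thebibliography}

\end{document}
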